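\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Conj}{Conjecture}
\newtheorem{Pty}{Property}
\newtheorem*{Pb}{Problem}
\newtheorem*{Rqs}{Remarks}
\newtheorem*{Not}{Notation}
\newtheorem*{Conv}{Convention}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\bor}{/\!/}
\newcommand{\pc}{^\wedge_p}

\begin{document}
\title{Finite torsion complexes in $p$-completed classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F. Cohen conjectured that the loop space $\Omega BG\pc$ of the $p$-completed
classifying space of a finite group is built from finitely many spheres and loop
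spaces of spheres. In 1996, R. Levi gave a counterexample. In 1999, he showed
that $\Omega BG\pc$ is nevertheless a retract of the loop space of a completed
finite complex. This raises the converse problem: which finite complexes have
a loop space that is a retract of some $\Omega BG\pc$?

We solve this problem up to suspension at every odd prime. For each finite
$p$-torsion complex $K$ there is a finite group $G$ such that $\Omega\Sigma^nK$ is
a retract of $\Omega BG\pc$ for all large $n$. One can take for $G$ a subgroup of a
product of dihedral groups.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, $H_*X$ is homology with coefficients in
$\mathbb F_p$, and $X\pc$ is the Bousfield--Kan completion of $X$. By the theorem
of D. Kan and W. Thurston \cite{KT}, the $p$-completion of any connected space has
the form $BG\pc$ for a discrete group $G$. When $G$ is finite there are strong
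restrictions. The homotopy groups of $BG\pc$ are then finite $p$-groups
\cite[VII.4.3]{BK}, and R. Levi proved in 1995:

\begin{Thm}
(Levi, \cite{L95}) Let $G$ be a finite group which is $p$-perfect, that is,
$H_1BG=0$. Then the reduced integral homology and the stable homotopy groups of
$\Omega BG\pc$ have exponents. \hfill$\Box$
\end{Thm}

The first examples to be computed had a simple structure, in agreement with the
following conjecture.

\begin{Conj}
(Cohen, see \cite{L96,L97}) For a finite $p$-perfect group $G$, the space
$\Omega BG\pc$ is resolved by finitely many fibrations over spheres and iterated
loop spaces of spheres.
\end{Conj}

Levi disproved it in \cite{L96}, and related its failure to the growth of
$H_*\Omega BG\pc$ in \cite{L97}; see also \cite{CL,BGS}. What remains true is a
comparison with finite complexes.

\begin{Thm}\label{levi}
(Levi, \cite{L99}) For a finite $p$-perfect group $G$, there is a finite complex
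$X$ such that $\Omega BG\pc$ is a retract of $\Omega X\pc$. \hfill$\Box$
\end{Thm}

Theorem \ref{levi} bounds the complexity of $\Omega BG\pc$ from above. It leaves
open how much of the homotopy theory of finite complexes actually occurs. We
formulate this as follows.

\begin{Pb}
For which simply connected finite complexes $X$ is there a finite group $G$ such
that $\Omega X\pc$ is a retract of $\Omega BG\pc$?
\end{Pb}

Such an $X$ must be rationally trivial. The earlier examples known to us involve
spheres and Moore spaces. General torsion complexes behave very differently from
these, as the recent counterexamples to Moore's conjecture \cite{HLWY,IKMS} show.

\begin{Def}
A \textbf{finite $p$-torsion complex} is a finite pointed CW complex whose reduced
integral homology is a finite $p$-group. A pointed map $f$ is \textbf{loop-split}
if $\Omega f$ has a left homotopy inverse.
\end{Def}

We prove that, up to suspension, rational triviality is the only obstruction.
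Given a finite $p$-torsion complex $K$, we construct a finite group
$G=(\Z/p^r)^m\rtimes(\Z/2)^k$ and loop-split maps $\Sigma^nK\to BG\pc$ for all
large $n$ (Theorem \ref{main}). In particular, the homotopy groups of the single
space $BG\pc$ contain those of all these suspensions as direct summands, in every
degree.

\begin{Rqs}
1. We do not solve the problem without suspension, nor at the prime $2$.

2. The group $G$ encodes a triangulation of a Spanier--Whitehead dual of $K$ in a
binary code, and the triangulation reappears in a cobar construction. Algebraic
counterparts of this are known: $\operatorname{Tor}$ over a semigroup ring is
computed by simplicial complexes \cite{LS,BH}, and arbitrary complexes arise in
that way \cite{BH}. We also use multilinearization as in Goodwillie's calculus
\cite{Go}, in an elementary form. The last step of the proof, which passes from one
suspension to all large ones, is a device taken from \cite{HLWY,IKMS}.
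\end{Rqs}

Section 2 collects facts on homotopy orbits and extracts Moore spaces from
dihedral groups. Section 3 constructs $G$ and proves the main result. Section 4
gives the resulting characterization and some consequences.

\section{Preliminaries}

\begin{Conv}
Spaces and group actions are pointed, and equivariant maps are understood in the
homotopy coherent (Borel) sense. If $H$ acts on $X$, then $X\bor H$ is the Borel
construction and $X_{hH}=EH_+\wedge_HX$. A \textbf{$p$-space} is a connected space
whose homotopy groups are finite $p$-groups.
\end{Conv}

A $p$-space is nilpotent and $p$-complete, so a homology isomorphism between
$p$-spaces is an equivalence. Loop-split maps are closed under composition. If
$F\to E\to B$ is a fibration and $\Omega E\to\Omega B$ has a section, then
$\Omega E\simeq\Omega F\times\Omega B$ and $F\to E$ is loop-split.

Let a finite $2$-group $H$ act on a $p$-space $X$, and put
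$$[X/H]=(X\bor H)\pc .$$
By \cite[VII.4.3]{BK} this is a $p$-space, with homology
$(H_*X)_H\cong(H_*X)^H$. Equivariant maps from $X$ to a $p$-complete space with
trivial action correspond to maps out of $[X/H]$. The construction commutes with
products of pairs $(X,H)$, and it can be performed in stages along a normal
subgroup; both statements are checked on homology.

\begin{Lem}\label{fibre}
Let $X\to Z$ be an equivariant map to a simply connected $p$-space with trivial
action, and let $\Phi$ be its homotopy fibre. Then
$[\Phi/H]\to[X/H]\to Z$ is a fibre sequence.
\end{Lem}

\begin{proof}
The fibration $\Phi\bor H\to X\bor H\to Z$ has a connected fibre and a simply
connected base. It is therefore preserved by $p$-completion \cite[II.5.1]{BK}.
\end{proof}

\begin{Not}
Let $C=\{\pm1\}$, and fix $q=p^r$ with $r\geq1$. Write $M$ for the mod $q$ Moore
spectrum, with cells in dimensions $0$ and $1$, and $P^j(q)=S^{j-1}\cup_qe^j$. Put
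$$S_j=S^\sigma\wedge P^j(q),$$
where $S^\sigma$ is the circle on which $C$ acts by a reflection. Thus $S_j$ has
cells in dimensions $j$ and $j+1$, and $C$ acts on $\tilde H_*S_j$ by the sign.
\end{Not}

If $q$ kills the identity of a spectrum $T$, then $T\wedge M\simeq T\vee\Sigma T$.
Hence
\begin{equation}\label{moore}
\Sigma^iT\ \text{ is a retract of }\ T\wedge M^{\wedge d}
\qquad(0\leq i\leq d).
\end{equation}
Since $p$ is odd, this applies to $T=M$.

A $p$-complete spectrum $T$ with an action of $C$ splits naturally as
$T^+\vee T^-$, according to the two characters of $C$. Equivariant maps between
such spectra correspond to pairs of maps between the summands.

\begin{Lem}\label{freud}
Let $C$ act on a space $X$ and on an $(s-1)$-connected $p$-space $X'$, where
$s\geq2$. If $H_iX=0$ for $i>2s-2$, then every equivariant map $\Si X\to\Si X'$
comes from an equivariant map $X\to X'$.
\end{Lem}

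\begin{proof}
The homotopy groups $\pi_i$ of the fibre of $X'\to\Omega^\infty\Si X'$ are finite
$p$-groups, and they vanish for $i<2s-1$ by Freudenthal's theorem. The obstructions
to an equivariant lift lie in the groups $H^{i+1}(X;\pi_i)^C$, which are zero.
\end{proof}

Let $C$ act on $B=B\Z/q$ by inversion. Then $Z=[B/C]$ is the completed classifying
space of the dihedral group of order $2q$. The action of $C$ is by the sign on
$H_1B$ and $H_2B$, and it is trivial on $H_3B$. In particular $Z$ is $2$-connected.
Let $\Phi$ be the fibre of $B\to Z$. It is a $p$-space with an action of $C$, and
$\pi_1\Phi=\Z/q$. By Lemma \ref{fibre}, $[\Phi/C]$ is contractible, so $C$ acts by
the sign on all of $\tilde H_*\Phi$.

Let $C_d$ be the kernel of the multiplication $C^d\to C$, and put
$$E_d=[\Phi^d/C_d].$$
This space carries an action of $C^d/C_d=C$.

\begin{Prop}\label{brick}
For $d\geq8$, the space $S_{2d-3}$ is a $C$-equivariant retract of $E_d$.
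\end{Prop}

\begin{proof}
In this proof spectra are $p$-completed. Embed the dihedral group in $SO(3)$, and
let $\Phi'$ be the fibre of the composite $B\to Z\to BSO(3)\pc$. There are
equivariant maps $\Phi\to\Phi'\to B$. The space $\Phi'$ is the $p$-completion of
the $3$-manifold $SO(3)/(\Z/q)$. The map $\Phi'\to B$ is $3$-connected, because
$BSO(3)\pc$ is $3$-connected. So $H_i\Phi'\cong H_iB$ for $i\leq3$, and
$H_i\Phi'=0$ for $i>3$. In particular the homology of $(\Si\Phi')^-$ lies in degrees
$1$ and $2$.

A generator of $\pi_1\Si\Phi=\Z/q$ extends to a map
$\Sigma M\to\Si\Phi=(\Si\Phi)^-$. Its composite with the map to $\Si B$ is an
isomorphism on integral homology in degrees $1$ and $2$, hence on $H_1$ and $H_2$.
Therefore the composite
\begin{equation}\label{bottom}
\Sigma M\longrightarrow\Si\Phi\longrightarrow(\Si\Phi')^-
\end{equation}
is an equivalence.

The only nontrivial character of $C^d$ which is trivial on $C_d$ is the product of
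all the coordinates. It follows that $\Si E_d\simeq(\Si\Phi)^{\wedge d}$, with $C$
acting by the sign, and that $E_d$ is $(d-1)$-connected. For the same reason, the
space $E'=((\Phi')^{\wedge d})_{hC_d}$ satisfies
$(\Si E')^-\simeq((\Si\Phi')^-)^{\wedge d}$. By (\ref{moore}), the spectrum
$\Sigma^{2d-3}M$ is a retract of $(\Sigma M)^{\wedge d}$. Taking the $d$-th smash
power of (\ref{bottom}), we obtain equivariant maps
$$\Si S_{2d-3}\longrightarrow\Si E_d\longrightarrow\Si E'
\longrightarrow\Si S_{2d-3}$$
whose composite is an equivalence. The middle one is induced by
$\Phi^d\to(\Phi')^{\wedge d}$.

The first map desuspends by Lemma \ref{freud} with $s=d$, since $S_{2d-3}$ has
dimension $2d-2$. The last one desuspends by Lemma \ref{freud} with $s=2d-3$, since
$H_iE'=0$ for $i>3d$ and $3d\leq4d-8$. The resulting map
$(\Phi^d)_{hC_d}\to E'\to S_{2d-3}$ has a $p$-complete target, so it induces an
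equivariant map $E_d\to S_{2d-3}$. The composite $S_{2d-3}\to E_d\to S_{2d-3}$ is a
homology isomorphism, hence an equivalence.
\end{proof}

\begin{Prop}\label{group}
Let $j_0,\dots,j_N\geq13$ be odd, and let $H$ be a subgroup of $C^{N+1}$. Put
$d_i=(j_i+3)/2$ and $m=\sum d_i$. Let $\tilde H\subset C^m=\prod C^{d_i}$ be the
preimage of $H$ under the multiplications $C^{d_i}\to C$, and let
$$G=(\Z/q)^m\rtimes\tilde H,$$
where $\tilde H$ acts by changes of sign. Then there is a loop-split map
$$[(S_{j_0}\times\dots\times S_{j_N})/H]\longrightarrow BG\pc .$$
\end{Prop}

\begin{proof}
We have $BG\pc=[B^m/\tilde H]$, so Lemma \ref{fibre} gives a fibre sequence
$$[\Phi^m/\tilde H]\longrightarrow BG\pc\longrightarrow Z^m .$$
The group $\tilde H$ contains $\prod C_{d_i}$, so it maps onto each factor of
$C^m$. The inclusion of a factor $B\to B^m$ therefore induces a map
$Z\simeq[B/\tilde H]\to BG\pc$, which lifts the corresponding inclusion $Z\to Z^m$.
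Looping these $m$ maps and multiplying them gives a section of
$\Omega BG\pc\to\Omega Z^m$. Thus $[\Phi^m/\tilde H]\to BG\pc$ is loop-split.

Taking orbits in stages gives
$[\Phi^m/\tilde H]\simeq[(\prod E_{d_i})/H]$. By Proposition \ref{brick}, this space
has $[(\prod S_{j_i})/H]$ as a retract.
\end{proof}

\section{The realization of a torsion complex}

This section is devoted to the following theorem.

\begin{Thm}\label{main}
Let $p$ be an odd prime and $K$ a finite $p$-torsion complex. Let $q>1$ be a power
of $p$ which kills the identity of $\Si K$. Then there is a finite group
$$G=(\Z/q)^m\rtimes\tilde H,\qquad\tilde H\subset\{\pm1\}^m,$$
and, for every sufficiently large $n$, a loop-split map $\Sigma^nK\to BG\pc$.
\end{Thm}

Such a $q$ exists because the stable endomorphisms of $K$ form a finite $p$-group.
The proof has three parts. We first attach groups $G$ to an arbitrary finite
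simplicial complex $L$. We then find a space $\Theta$ whose suspensions have
loop-split maps to the spaces $BG\pc$, and which stably contains the dual of $L$
smashed with a Moore spectrum. Finally we desuspend the stable retraction. This
last part needs an argument, because $\Theta$ is in general infinite-dimensional.

\subsection{The construction of the group $G$}

For $J\subset\{1,\dots,N\}$, let $\chi_J(h)=\prod_{i\in J}h_i$ be the corresponding
character of $C^N$. For a subgroup $H\subset C^N$, let $\mathcal P$ be the set of all
$J$ such that $\chi_J$ is trivial on $H$, ordered by inclusion. Write $\Lambda$ for
the nerve of $\mathcal P$ and $\Lambda'$ for the nerve of
$\mathcal P\setminus\{\emptyset\}$.

\begin{Lem}\label{code}
For every nonempty finite simplicial complex $L$ there are $N$ and $H\subset C^N$
such that $|L|$ is a retract of $|\Lambda'|$.
\end{Lem}

\begin{proof}
After barycentric subdivision, $L$ is a flag complex. Order its vertex set $V$, and
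let $\Gamma$ be the graph on $V$ whose edges are the pairs that are \emph{not} edges
of $L$. Number the vertices and the edges of $\Gamma$ together from $1$ to $N$. For
$\alpha\subset V$, let $J(\alpha)$ consist of the vertices in $\alpha$ and of the
edges of $\Gamma$ with exactly one end in $\alpha$. The map
$\alpha\mapsto J(\alpha)$ is injective and preserves symmetric differences, so the
characters $\chi_{J(\alpha)}$ form a group. Let $H$ be their common kernel. Then
$\mathcal P=\{J(\alpha):\alpha\subset V\}$.

We have $J(\alpha)\subset J(\beta)$ if and only if $\alpha\subset\beta$ and no edge
of $\Gamma$ joins $\alpha$ to $\beta\setminus\alpha$. This means that $\alpha$ is a
union of components of the induced graph $\Gamma|_\beta$. If $\beta$ is a simplex of
$L$, then $\Gamma|_\beta$ has no edges. So $J$ is order preserving on the poset of
simplices of $L$.

Conversely, send $J(\beta)$, for $\beta\neq\emptyset$, to the set of the least
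vertices of the components of $\Gamma|_\beta$. These vertices are pairwise adjacent
in $L$, so they form a simplex. This map is order preserving and is left inverse
to $J$.
\end{proof}

Fix $L$, $N$ and $H$ as in the lemma, and an odd integer $b\geq\max(13,2N+3)$. Put
$\lambda(h)=h_1\cdots h_N$, and embed $H$ in $C^{N+1}$ by $h\mapsto(\lambda(h),h)$.

\begin{Def}
For an even integer $t\geq0$, let $G_t$ be the group given by Proposition
\ref{group} for this subgroup of $C^{N+1}$, with $j_0=b+t$ and $j_1=\dots=j_N=b$.
\end{Def}

The group $G$ of Theorem \ref{main} will be $G_t$ for a suitable $L$ and a large $t$.

\subsection{The properties of the construction}

Let $A_0,\dots,A_N$ be copies of $S_b$. The group $H$ acts on
$F=A_1\times\dots\times A_N$ coordinatewise, and on $A_0$ through $\lambda$. Put
$Y=[F/H]$. It is a simply connected $p$-space with finite-dimensional homology, so it
has the homotopy type of a finite complex. Let $\Psi$ be the fibre of $F\to Y$, and
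put
$$\Theta=(\Psi_+\wedge A_0)_{hH}.$$
This is a simply connected $p$-space, and it does not depend on $t$.

\begin{Pty}\label{p1}
For every even $t\geq0$ there is a loop-split map $\Sigma^t\Theta\to(BG_t)\pc$.
\end{Pty}

\begin{proof}
We have $S_{b+t}=\Sigma^tA_0$. By Proposition \ref{group} it suffices to give a
loop-split map from $\Sigma^t\Theta$ to $[(F\times\Sigma^tA_0)/H]$. The projection of
the latter space to $Y$ has a section, given by the base point of $\Sigma^tA_0$. So
the inclusion of its fibre is loop-split. By Lemma \ref{fibre}, this fibre is
$[(\Psi\times\Sigma^tA_0)/H]$, and $[\Psi/H]$ is contractible. Collapsing
$\Psi\times *$ therefore gives a homology isomorphism, hence an equivalence, from the
fibre to $\Sigma^t\Theta$.
\end{proof}

We describe $\Theta$ by the geometric cobar construction \cite{Re,Bo}. Let
$I=\Delta^1$. Its set $I_k$ of $k$-simplices consists of the monotone maps
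$\{0,\dots,k\}\to\{0,1\}$. These are the constants $\mathbf 0$ and $\mathbf 1$ and
the maps $e_1,\dots,e_k$, where $e_a$ first takes the value $1$ at $a$. For a pointed
space or a group $U$, let $U^{(k)}\cong U^{k+1}$ be the set of maps $I_k\to U$ that
send $\mathbf 1$ to the base point. Then $U^{(\bullet)}$ is cosimplicial, and its
codegeneracies forget one of the coordinates $e_a$. Define a cosimplicial space
$$X^k=\bigl(F^{(k)}_+\wedge A_0\bigr)_{hH^{(k)}},$$
where $h\in H^{(k)}$ acts on $A_0$ through $\lambda(h(\mathbf 0))$.

\begin{Pty}\label{p2}
There is an equivalence $\Si\Theta\simeq\Tot\Si X^\bullet$.
\end{Pty}

\begin{proof}
We have $F^{(k)}\bor H^{(k)}=(F\bor H)\times(F\bor H)^k$. The space $X^k$ is the
pointed homotopy colimit over it of the local system $A_0$, which is pulled back from
the first factor. Since $A_0$ is $p$-torsion, we may replace the last $k$ factors by
$Y$. This gives an equivalence of cosimplicial spectra
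\begin{equation}\label{cobar}
\Si X^\bullet\simeq\Si\bigl((F\times Y^\bullet)_+\wedge A_0\bigr)_{hH},
\end{equation}
where $F\times Y^\bullet$ is the cobar construction of $F\to Y\leftarrow *$.

As $Y$ is simply connected, the connectivity of the layers of the $\Tot$ tower of
$\Si_+(F\times Y^\bullet)$ tends to infinity. The Eilenberg--Moore theorem then shows
that $\Si_+\Psi\to\Tot\Si_+(F\times Y^\bullet)$ is an integral homology isomorphism,
hence an equivalence. Smashing with the finite complex $A_0$ commutes with $\Tot$. So
does passing to $H$-orbits, which are a natural summand of a $p$-local spectrum with
$H$-action.
\end{proof}

Put $A=A_0\wedge\dots\wedge A_N$ and
$W=\Si A\simeq\Sigma^{(N+1)b}M^{\wedge(N+1)}$. Consider the finite spectrum
$$D=\Map_*(|\Lambda|/|\Lambda'|,W).$$

\begin{Pty}\label{p3}
There is a map $\Tot_N\Si X^\bullet\to D$ such that the composite
$\Si\Theta\to\Tot_N\Si X^\bullet\to D$ has a section.
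\end{Pty}

\begin{proof}
Put
$$\bar X^k=\bigl(A_0\wedge A_1^{(k)}\wedge\dots\wedge A_N^{(k)}\bigr)_{hH^{(k)}}.$$
The splitting $\Si U_+\simeq\mathbb S\vee\Si U$ is natural in the pointed space $U$.
Applying it to each $A_i^{(k)}$ shows that the projection
$\Si X^\bullet\to\Si\bar X^\bullet$ has a cosimplicial section. We shall map
$\Si\bar X^\bullet$ to its part that is linear in each $A_i$.

\smallskip
\textbf{The multilinear part.}
Let $\varphi=(\varphi_1,\dots,\varphi_N)$ be a $k$-simplex of the cube $I^N$. If some
$\varphi_i$ equals $\mathbf 1$, put $V(\varphi)=*$. Otherwise put
$V(\varphi)=A_{hH^{(k)}}$, where $h\in H^{(k)}$ acts on $A$ through the element
$$\bigl(\lambda(h(\mathbf 0)),\,h(\varphi_1)_1,\dots,h(\varphi_N)_N\bigr)
\in C^{N+1}.$$
For $\theta:[k']\to[k]$, the homomorphism $H^{(k')}\to H^{(k)}$ induces a map
$V(\theta^*\varphi)\to V(\varphi)$. Thus $V$ is a functor on the category of
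simplices of $I^N$, and
$$D^k=\prod_{\varphi\in I_k^N}\Si V(\varphi)$$
is a cosimplicial spectrum. Evaluating $A_i^{(k)}$ at $\varphi_i$ for each $i$ gives
maps $\bar X^k\to V(\varphi)$. They are strictly compatible with every $\theta$,
because evaluation at $\mathbf 1$ is the constant map. So they define a cosimplicial
map $\Si\bar X^\bullet\to D^\bullet$.

\smallskip
\textbf{Its totalization.}
Regard $\varphi$ as the chain $J_0\subset\dots\subset J_k$, where
$J_a=\{i:\varphi_i(a)=1\}$. Some $\varphi_i$ equals $\mathbf 1$ exactly when
$J_0\neq\emptyset$. Suppose $J_0=\emptyset$. Each factor of $C^{N+1}$ acts on
$\tilde H_*A$ by the sign, so $H^{(k)}$ acts on it by the character
$$h\longmapsto\chi_{J_k}(h(\mathbf 0))\,
\prod_{a=1}^k\chi_{J_a\setminus J_{a-1}}(h(e_a)).$$
This character is trivial if and only if all the $J_a$ belong to $\mathcal P$, that
is, $\varphi\in\Lambda_k$. In that case the natural map $W\to\Si V(\varphi)$ is an
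equivalence. Otherwise $\Si V(\varphi)$ is contractible. The two cosimplicial maps
$$D^\bullet\longrightarrow\prod_{\varphi\in\Lambda_\bullet}\Si V(\varphi)
\longleftarrow\Map_*(\Lambda_\bullet/\Lambda'_\bullet,W)$$
are therefore equivalences. Since $\Lambda$ has dimension at most $N$, we get
$$\Tot D^\bullet\simeq\Tot_ND^\bullet\simeq D.$$
This defines the map of the statement. It remains to find a section of
$\Tot\Si\bar X^\bullet\to D$.

\smallskip
\textbf{The section.}
By the K\"unneth formula, $\tilde H_*\bar X^k$ is the direct sum of the
$H^{(k)}$-coinvariants of the vector spaces
$$\tilde H_*A_0\otimes(\tilde H_*A_1)^{\otimes T_1}\otimes\dots\otimes
(\tilde H_*A_N)^{\otimes T_N},$$
where $T_1,\dots,T_N$ run over the nonempty subsets of $I_k\setminus\{\mathbf 1\}$.
The map to $H_*D^k$ is the projection onto the terms in which every $T_i$ has one
element. Let $R^\bullet$ be the fibre of $\Si\bar X^\bullet\to D^\bullet$. Then
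$H_*R^k$ is the sum of the terms with $\sum|T_i|\geq N+1$.

The codegeneracy that forgets $e_a$ kills the terms with $e_a\in\bigcup T_i$, and it
is injective on the sum of the others. So the normalized part of $H_*R^k$ involves
only terms with $\sum|T_i|\geq\max(N+1,k)$. All the spectra here are bounded below
and have finite $p$-groups as integral homology groups, so $H_*$ detects their
connectivity. The fibre of $\Tot_kR^\bullet\to\Tot_{k-1}R^\bullet$ is the $k$-fold
desuspension of the normalized part of $R^k$. Its homotopy therefore lies in degrees
at least
$$b+b\max(N+1,k)-k\ \geq\ b+(b-1)\max(N+1,k).$$
This bound tends to infinity with $k$. Hence the homotopy of $\Tot R^\bullet$ lies in
degrees at least $b+(b-1)(N+1)$. This number exceeds $(b+1)(N+1)$, because $b>2N+2$.
On the other hand, the cells of $D$ have dimension at most $(b+1)(N+1)$. So the
boundary map $D\to\Sigma\Tot R^\bullet$ is null, and the section exists.
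\end{proof}

\subsection{The unstable retraction}

The stable retraction just found factors through a finite stage of the cobar tower.
This is what allows us to desuspend it.

\begin{Lem}\label{desusp}
For some $u\geq0$ there are a finite complex $Q$ and a map $\Sigma^u\Theta\to Q$ whose
stabilization is equivalent to the $u$-fold suspension of
$\Si\Theta\to\Tot_N\Si X^\bullet$.
\end{Lem}

\begin{proof}
Let $y_0$ be the base point of $Y$. For $y\in Y$, let $P(y)$ be the space of paths from
$y$ to $y_0$, and let $Y_y^\bullet$ be the cobar construction of
$\{y\}\to Y\leftarrow\{y_0\}$. Put
$$\xi(y)=\Tot_N\Si_+Y_y^\bullet .$$
As $Y$ is finite and $\Tot_N$ is a finite limit, $\xi$ is a local system of finite
spectra on $Y$. The coaugmentations give a map of local systems $\eta:\Si_+P\to\xi$.

Pull $\eta$ back to $F\bor H$, smash it with $A_0$, and take the homotopy colimit over
$F\bor H$. The source becomes $\Si\Theta$. Finite limits of spectra commute with
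colimits, so by (\ref{cobar}) the target becomes $\Tot_N\Si X^\bullet$. The resulting
map is the one in the statement. We shall desuspend $\eta$ itself.

For large $u$ we can write $\Sigma^u\xi(y_0)\simeq\Si U_u$, where $U_u$ is a finite
complex and $U_{u+1}=\Sigma U_u$. By Freudenthal's theorem, the connectivity of the
map
$$B\operatorname{Aut}_*(U_u)\longrightarrow B\operatorname{Aut}(\Si U_u)$$
between classifying spaces of self-equivalences tends to infinity with $u$. Since $Y$
is finite, the classifying map of $\Sigma^u\xi$ lifts for large $u$. This gives a local
system $\omega$ of pointed finite complexes on $Y$, with $\Si\omega\simeq\Sigma^u\xi$
and $\omega(y_0)\simeq U_u$.

The local system $P$ is represented by $y_0$. By the Yoneda lemma, $\eta$ is determined
by its value on the constant path, which is a map $\mathbb S\to\xi(y_0)$. For large $u$
this value desuspends to a map $S^u\to\omega(y_0)$. By the Yoneda lemma again, we obtain
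a map of local systems $P_+\wedge S^u\to\omega$ which stabilizes to $\Sigma^u\eta$.

Now pull this map back to $F\bor H$, smash it with $A_0$, and take the pointed homotopy
colimit. We get a map $\Sigma^u\Theta\to Q$ with the required stabilization. The space
$Q$ is simply connected and its total reduced integral homology is finite, so it has the
homotopy type of a finite complex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $T=\Si K\vee M$. Its identity is killed by $q$. Choose a finite simplicial complex
$L$ whose suspension spectrum is a suspension of the Spanier--Whitehead dual of $T$, and
apply the construction to $L$.

The poset $\mathcal P$ has a least element, so
$|\Lambda|/|\Lambda'|\simeq\Sigma|\Lambda'|$. By Lemma \ref{code}, a shift of
$T\wedge W$ is a retract of $D$. By (\ref{moore}), $\Sigma^eT$ is then a retract of $D$
for some integer $e$. Property \ref{p3} and Lemma \ref{desusp} give maps
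$$\Sigma^{e+u}T\longrightarrow\Si\Sigma^u\Theta\longrightarrow\Si Q
\longrightarrow\Sigma^{e+u}T$$
whose composite is the identity. The middle one comes from a map of spaces. The other
two have finite sources, so they come from maps of spaces after finitely many
suspensions. Thus, for a large even $t$ and $c=e+t$, we have maps of spaces
$$\Sigma^cK\vee P^{c+1}(q)\longrightarrow\Sigma^t\Theta\longrightarrow
\Sigma^cK\vee P^{c+1}(q)$$
whose composite is a homology isomorphism, hence an equivalence. Fix such a $t$ with
$c\geq\dim K+3$, and put $G=G_t$. By Property \ref{p1} there is a loop-split map
\begin{equation}\label{wedge}
\Sigma^cK\vee P^{c+1}(q)\longrightarrow BG\pc .
\end{equation}

By the Hilton--Milnor theorem \cite{Mi}, for each $j\geq0$ an iterated Whitehead product
gives a loop-split map
$$K_j=\Sigma^cK\wedge P^c(q)^{\wedge j}\longrightarrow\Sigma^cK\vee P^{c+1}(q).$$
By (\ref{moore}), $\Sigma^nK$ is a stable retract of $K_j$ whenever
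$$c+j(c-1)\leq n\leq c+jc.$$
Put $s=c+j(c-1)$. Both spaces are $(s-1)$-connected, and their dimension is at most
$c+jc+\dim K\leq2s-2$. By Freudenthal's theorem, $\Sigma^nK$ is a retract of the space
$K_j$. Composing with (\ref{wedge}) gives a loop-split map $\Sigma^nK\to BG\pc$. For
$j\geq c-2$, consecutive intervals of values of $n$ leave no gap. So every large $n$ is
obtained.
\end{proof}

\section{The retracts of $\Omega BG\pc$}

We can now answer the problem of the introduction up to suspension.

\begin{Cor}
Let $p$ be an odd prime and $K$ a finite pointed complex. The following are equivalent:
\begin{enumerate}
\item $\tilde H_*(K;\mathbb Q)=0$;
\item for some $n\geq2$ and some finite group $G$, the space $\Omega(\Sigma^nK)\pc$ is a
retract of $\Omega BG\pc$;
\item there is a subgroup $G$ of a finite product of finite dihedral groups such that
$\Omega(\Sigma^nK)\pc$ is a retract of $\Omega BG\pc$ for all large $n$.
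\end{enumerate}
When these conditions hold, one group $G$ satisfies (3) at all odd primes.
\end{Cor}

\begin{proof}
Clearly (3) implies (2). If (2) holds, the groups $\pi_i(\Sigma^nK)\otimes\Z_p$ are
finite, which gives (1). If (1) holds, then $\Sigma^2K$ is a wedge of finite
$\ell$-torsion complexes for finitely many primes $\ell$. For each odd $\ell$ among them,
Theorem \ref{main} gives a group whose order has no prime factors other than $2$ and
$\ell$. The product of these groups satisfies (3) at every odd prime.
\end{proof}

\begin{Cor}
Let $K$ and $G$ be as in Theorem \ref{main}. For all large $n$ and all $i$, the group
$\pi_i(\Sigma^nK)$ is a direct summand of $\pi_i(BG\pc)$. Each stable homotopy group
$\pi_j^s(K)$ is a direct summand of $\pi_i(BG\pc)$ for all sufficiently large $i$.
\end{Cor}

\begin{proof}
A loop-split map is split injective on homotopy groups. For the second statement, take
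$n=i-j$.
\end{proof}

\begin{Cor}
Let $p$ be an odd prime.
\begin{enumerate}
\item Every finite spectrum whose integral homology is a finite $p$-group has a
suspension which is a retract of $\Si\Omega BG\pc$ for some finite group $G$.
\item Every nonzero element of the mod $p$ Steenrod algebra acts nontrivially on the
cohomology of $\Omega BG\pc$ for some finite group $G$ with an elementary abelian Sylow
$p$-subgroup.
\end{enumerate}
\end{Cor}

\begin{proof}
The first statement follows from Theorem \ref{main}, since $\Sigma^nK$ is a retract of
$\Sigma\Omega\Sigma^nK$. For the second, choose a finite complex $K_0$ on whose reduced
cohomology the element acts nontrivially, for instance a skeleton of an
Eilenberg--MacLane space. The element also acts nontrivially on the cohomology of
$K=K_0\wedge P^2(p)$, which maps onto that of $\Sigma K_0$. Apply Theorem \ref{main} to
$K$ with $q=p$.
\end{proof}

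\end{document}
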